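\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Fl}[1]{\mathcal{F}_{\widetilde{#1}}}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Shelling reduction trees by marking edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'esz\'aros proved that a certain reduction tree in the subdivision algebra triangulates a flow polytope, that the depth-first order of its full dimensional leaves is a shelling, and that the reduced form specializes to the shifted $h$-polynomial. We give a short, self-contained proof. Edges are marked by a local rule as we descend the tree, and one lemma about the marks shows that each simplex is attached along exactly the facets opposite its marked edges. The same lemma lists all the leaves. We also show that the multiparameter form of the $h$-polynomial identity fails as originally stated, and we prove the nonnegativity that was deduced from it for this tree.
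\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A shelling explains why an $h$-polynomial has nonnegative coefficients, and it is easiest to verify when one can name in advance the facets along which each simplex is attached. In this paper we name these facets for the triangulations of flow polytopes that M\'esz\'aros \cite{M} built from reduction trees. Such trees record computations in the subdivision algebra \cite{Mroot}, the commutative quotient of Kirillov's quasi-classical Yang--Baxter algebra \cite{K}.

The main theorem of \cite{M}, stated there as Theorems 2 and 3, concerns the tree $R_G^{\Ord}$ obtained by reducing a graph $G$ in a prescribed order $\Ord$. Its leaves form the \textbf{canonical triangulation} of the flow polytope $\Fl{G}$, and their \textbf{depth-first order is a shelling}. The proof in \cite{M} constructs embeddings between the leaf sets of sibling subtrees and excludes attachments along small faces by a case analysis of reduction sequences. It also needs an appendix that computes intersections of simplices by two further inductions. The description of all leaves and the formula for the $h$-polynomial then use a stronger embedding property, whose proof is only sketched.

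We prove these results for every graph, as Theorems \ref{tri}, \ref{shell} and \ref{leaves} and Corollary \ref{hpoly}, without constructing any embeddings. Instead we follow one branch of the tree and \textbf{mark edges} along the way. The whole combinatorial content is Lemma \ref{key}: when two edges are reduced and the incoming one is marked, so is the outgoing one. The order $\Ord$ does not specify how to choose between parallel edges, and the shelling theorem needs a convention on this point. We state one in Section \ref{sec:shell}.

The closest other work concerns the framed triangulations of Danilov, Karzanov and Koshevoy \cite{DKK}. M\'esz\'aros \cite{M1} obtained such triangulations from other reduction orders and used them to prove the one-parameter $h$-polynomial formula. For their shellings and interior faces see \cite{BBB}, \cite[Theorem 1.5]{GHY} and \cite{FCB}. Canonical triangulations need not be framed \cite[Section 3]{M}, so these results do not give Theorem \ref{shell}, and we know of no earlier proof of it besides the one in \cite{M}. Several of our tools are borrowed. Identity \eqref{id} underlies the subdivision method of Postnikov and Stanley; see \cite{MM}. Obtaining a triangulation from a unique greedy decomposition of flows is an idea found in \cite{DKK}. Half-open cones are a standard device \cite{KV}, and lexicographic shellings of root polytopes appear in \cite{Mroot, KT}. Our contribution is the marking rule and Lemma \ref{key}.

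Section \ref{sec:def} fixes notation, Section \ref{sec:shell} proves the shelling theorem, and Section \ref{sec:leaves} lists the leaves and computes the $h$-polynomial. Together with the short Appendix, which proves the triangulation property, they contain the whole proof. Sections \ref{sec:refine} and \ref{sec:kirillov} are complements on nonnegativity. There we give counterexamples to the multiparameter statements in \cite[Theorems 10, 13, 15 and 16]{M}, prove multiparameter nonnegativity for $\Ord$, and recall the one-parameter application to Kirillov's conjecture, which is unaffected. All references to \cite{M} are to the arXiv version dated September 5, 2014.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Reduction trees and cones.}
Fix a loopless multigraph $G=([n],E)$, with each edge directed towards its larger endpoint. A \textbf{path} is a directed path of $G$ with at least one edge. We identify it with its indicator vector in $\R^E$, so that concatenation is addition.

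From now on a \textbf{graph} is a linearly independent set $H$ of paths. We view it as a multigraph on $[n]$, each path being an edge from its first vertex to its last. Thus $G$ is the set of one-edge paths. A vertex is \textbf{alternating} in $H$ unless it has both an incoming and an outgoing edge, and $H$ is alternating if all its vertices are.

\begin{definition}
Let $a\in H$ enter a vertex $v$ and let $b\in H$ leave it. The \textbf{reduction} of the pair $(a,b)$ at $v$ produces the left, middle and right children
\[
H_L=H_M\cup\{a\},\qquad H_M=(H\setminus\{a,b\})\cup\{a+b\},\qquad H_R=H_M\cup\{b\}.
\]
These are again linearly independent. A left step \textbf{keeps} $a$ and \textbf{drops} $b$, and a right step does the opposite. A \textbf{reduction tree} is grown from the root $G$ by reducing until all leaves are alternating. A node is \textbf{full dimensional} if it is reached without middle steps.
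\end{definition}

A reduction at $v$ lowers the degree of $v$ and leaves every alternating vertex alternating.

Let $C(H)$ be the cone of all $z=\sum_{e\in H}\la_e e$ with $\la_e\ge 0$, and let $C^\circ(H)$ be the part where all these $\la_e$ are positive. We write $\la^H(z)$ for the coordinates of $z$, extended by zero to the paths outside $H$. The identity
\begin{equation}\label{id}
\la_a\,a+\la_b\,b=(\la_a-\la_b)\,a+\la_b\,(a+b)=\la_a\,(a+b)+(\la_b-\la_a)\,b
\end{equation}
shows that $C(H_L)$, $C(H_M)$, $C(H_R)$ are the parts of $C(H)$ where $\la_a\ge\la_b$, $\la_a=\la_b$, $\la_a\le\la_b$. Likewise $C^\circ(H_L)$, $C^\circ(H_M)$, $C^\circ(H_R)$ are the parts of $C^\circ(H)$ where $\la_a>\la_b$, $\la_a=\la_b$, $\la_a<\la_b$. Hence the cones of the full dimensional leaves cover $C(G)=\R^E_{\ge0}$, and the open cones of all the leaves partition $C^\circ(G)$. In particular, different leaves are different graphs.

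\subsection{Flow polytopes.}
Form $\widetilde H$ by adding to $H$ a source $s$, a sink $t$, and edges $(s,v)$ and $(v,t)$ for all $v\in[n]$. The \textbf{flow polytope} $\Fl{H}$ consists of the nonnegative flows of size one from $s$ to $t$. It is the convex hull of the \textbf{routes}, that is, of the unit flows along directed paths from $s$ to $t$. We embed $\Fl{H}$ in $\Fl{G}$ by sending the flow on each $e\in H$ along the path $e$ and retaining the flows on the edges at $s$ and $t$. Let $\pi:\Fl{G}\to\R^E$ be the restriction to $E$.

\begin{lemma}\label{lift}
We have $\Fl{H}=\pi^{-1}(C(H))$. If $H$ is alternating, then $\Fl{H}$ is a simplex of dimension $|H|+n-1$, and for $K\subseteq H$ the polytope $\Fl{K}$ is a face of it of codimension $|H\setminus K|$.
\end{lemma}

\begin{proof}
Weights $\la_e$ on $H$ and the vector $\sum\la_e e$ on $G$ have the same net outflow at every vertex. So the same values on the edges at $s$ and $t$ complete them to flows, which proves the first claim. If $H$ is alternating, then $\widetilde H$ has one route through each edge of $H$, using no other edge of $H$, and its remaining routes are the $n$ routes $s\to v\to t$. These are linearly independent, and the routes of $\widetilde K$ are among them.
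\end{proof}

\subsection{Reduced forms.}
Reductions model the relation $x_{ij}x_{jk}=x_{ik}(x_{ij}+x_{jk}+\beta_i)$ of the subdivision algebra with parameters $\bb=(\beta_1,\dots,\beta_{n-1})$. Give a middle step on $(a,b)$ the weight $\beta_i$, where $i$ is the first vertex of $a$. The \textbf{weight} $\bb(F)$ of a leaf $F$ is the product of the weights of the middle steps leading to it. The \textbf{reduced form} of a tree $T$ is
\[
Q_T(\bb;\mathbf x)=\sum_{F\text{ a leaf of }T}\bb(F)\prod_{e\in F}x_e,
\]
where $x_e=x_{ij}$ if $e$ runs from $i$ to $j$. We omit $\mathbf x$ when all $x_{ij}=1$, and write $\beta$ for $\bb$ when all $\beta_i=\beta$.

\section{Marked edges and the shelling}\label{sec:shell}

For each vertex $v$, fix a linear order on the paths starting at $v$ and a linear order $\prec$ on the paths ending at $v$. We require that
\begin{equation}\label{adm}
a+b\prec b,\qquad\text{and}\qquad a'\prec a\ \Longrightarrow\ a'+b\prec a+b,
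\end{equation}
whenever $a$ and $a'$ end where $b$ starts. The \textbf{first pair} of a nonalternating graph consists of the first incoming and the first outgoing edge at its smallest nonalternating vertex. Let $R_G^{\Ord}$ be the tree in which the first pair is always reduced. Along a branch, the vertex of reduction weakly increases and its degree falls at each step, so the tree is finite.

The order of \cite{M} prefers the incoming edge with the smallest first vertex and the outgoing edge with the largest last vertex. It satisfies \eqref{adm} for every way of breaking ties that is preserved by appending an edge. For instance, number the edges of $G$ arbitrarily and compare parallel paths lexicographically, reading from the last edge backwards. Example \ref{ties} shows that ties cannot be broken at will. Our proofs apply to all orders satisfying \eqref{adm}.

Let $F_1,\dots,F_l$ be the full dimensional leaves of $R_G^{\Ord}$ from left to right, which is their depth-first order. The first theorem is proved in the Appendix, directly from \eqref{id} and Lemma \ref{lift}.

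\begin{theorem}[{cf.\ \cite[Theorem 2]{M}}]\label{tri}
If $F,F'$ are any leaves of $R_G^{\Ord}$, then $\la^F(z)=\la^{F'}(z)$ for all $z\in C(F)\cap C(F')$, and $\Fl{F}\cap\Fl{F'}=\Fl{F\cap F'}$. The simplices $\Fl{F_1},\dots,\Fl{F_l}$ are the maximal simplices of a triangulation $\mathcal C$ of $\Fl{G}$, and the simplex of every leaf belongs to $\mathcal C$.
\end{theorem}

\begin{definition}\label{marks}
Each full dimensional node $H$ has a set $\mu(H)$ of \textbf{marked} edges. The root has none. In a left or right step:
\begin{enumerate}
\item the new edge $a+b$ is marked if and only if the dropped edge was marked;
\item the kept edge becomes unmarked in a left step, and marked in a right step.
\end{enumerate}
All other edges retain their status.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 3]{M}}]\label{shell}
For every $i$,
\begin{equation}\label{attach}
\Fl{F_i}\cap\bigcup_{j<i}\Fl{F_j}=\bigcup_{e\in\mu(F_i)}\Fl{F_i\setminus e}.
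\end{equation}
For $i>1$ this is a nonempty union of facets of $\Fl{F_i}$. Thus the depth-first order is a shelling of $\mathcal C$.
\end{theorem}

The proof rests on one property of the marks.

\begin{lemma}\label{key}
Let $(a,b)$ be the first pair of a full dimensional node. If $a$ is marked, then so is $b$.
\end{lemma}

\begin{proof}
We descend the tree and maintain the following statement, which is clear at the root.
\begin{itemize}
\item[$(*)$] If all reductions so far took place at vertices smaller than $w$, then the first edge entering $w$, if there is one, is unmarked.
\end{itemize}
Suppose $(*)$ holds at a node whose first pair $(a,b)$ meets at $v$. Reductions at smaller vertices do not affect the edges leaving $v$. Reductions at $v$ create no edges incident to $v$, so the edge kept by one of them is used again in the next one.

\emph{Case 1: the node was not produced by a right step at $v$.} Then $b$ has not been used before, so it is unmarked. So is $a$: by $(*)$ if this is the first reduction at $v$, and otherwise because $a$ was just kept in a left step. Hence $a+b$ is unmarked in the left and right children.

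\emph{Case 2: the node was produced by a right step at $v$.} That step reduced a pair $(a',b)$ with $a'\prec a$. So $b$ is marked, and the node contains $a'+b$, which precedes $a+b$ by \eqref{adm}.

In both cases the lemma holds at this node. To check $(*)$ in the left or right child, we need only consider the last vertex $w$ of $b$. Let $e$ be the first edge entering $w$ in the child. Then $e\preceq a+b\prec b$. If $e=a+b$, we are in Case 1 and $e$ is unmarked. Otherwise $e$ was already the first edge entering $w$ in the parent, and it is still unmarked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shell}]
For a full dimensional node $H$, let $U(H)$ be the union of the cones $C(F_j)$ over the leaves $F_j$ to the left of the subtree at $H$, and put
\[
C^+(H)=\{z\in C(H):\la_e>0\text{ for all marked }e\in H\}.
\]
We claim that $C(H)\setminus U(H)=C^+(H)$. This holds at the root. Since $U(H_L)=U(H)$ and $U(H_R)=U(H)\cup C(H_L)$, it passes from $H$ to $H_L$ and $H_R$ provided that
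\begin{equation}\label{plus}
C^+(H_L)=C^+(H)\cap\{\la_a\ge\la_b\},\qquad C^+(H_R)=C^+(H)\cap\{\la_a<\la_b\},
\end{equation}
where $(a,b)$ is the first pair of $H$ and $\la=\la^H$.

Compare the inequalities defining the two sides. By \eqref{id} and Definition \ref{marks}, the new edge inherits both the coordinate and the status of the dropped edge. The new condition on the kept edge is $\la_a-\la_b\ge0$ in $H_L$ and $\la_b-\la_a>0$ in $H_R$. So \eqref{plus} says only that the old condition on the kept edge is redundant. In $H_R$ it is, because $\la_b>\la_a\ge0$. In $H_L$ we have $\la_a\ge\la_b\ge0$, and if $a$ is marked in $H$ then $\la_b>0$ by Lemma \ref{key}. This proves the claim.

Taking $H=F_i$ and passing to complements in $C(F_i)$ gives
\begin{equation}\label{coneattach}
C(F_i)\cap\bigcup_{j<i}C(F_j)=\bigcup_{e\in\mu(F_i)}C(F_i\setminus e).
\end{equation}
For $i>1$ the left side contains the origin, so $\mu(F_i)\ne\emptyset$. Now apply $\pi^{-1}$ and Lemma \ref{lift}.
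\end{proof}

In examples we write $ab$ for $a+b$.

\begin{example}\label{ties}
Let $G$ have two edges $a\prec a'$ from $1$ to $2$, and edges $b=(2,3)$ and $c=(3,4)$. If we declare $a'b\prec ab$, violating \eqref{adm}, then
\[
F_1=\{a,a',ab,abc\},\qquad F_2=\{a,a',abc,c\},\qquad F_3=\{a',ab,a'b,a'bc\}.
\]
The third simplex shares no facet with the first two, so the order is not a shelling.
\end{example}

\section{The leaves and the $h$-polynomial of $R_G^{\Ord}$}\label{sec:leaves}

Exchanging the roles of marked and unmarked edges yields all the leaves. Let $P_i$ be the multiset of those intersections $F_i\cap F_j$, $j<i$, that have $|E|-1$ edges.

\begin{theorem}[{cf.\ \cite[Theorem 5]{M}}]\label{leaves}
The graphs $F_i\setminus S$, for $i\in[l]$ and $S\subseteq\mu(F_i)$, are the leaves of $R_G^{\Ord}$, each listed once. Moreover $P_i=\{F_i\setminus e:e\in\mu(F_i)\}$, without repetitions. Hence the formal sum of the leaves is
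\[
\sum_{i=1}^l\ \prod_{Z\in P_i}(F_i+Z),
\]
where graphs are multiplied by intersecting them and an empty product stands for $F_i$.
\end{theorem}

\begin{proof}
Put $C^-(H)=\{z\in C(H):\la_e>0\text{ for all unmarked }e\in H\}$. Then
\begin{equation}\label{minus}
C^-(H_L)=C^-(H)\cap\{\la_a>\la_b\},\qquad C^-(H_R)=C^-(H)\cap\{\la_a\le\la_b\}.
\end{equation}
As with \eqref{plus}, we need only see that the old condition on the kept edge is redundant. In $H_L$ we have $\la_a>\la_b\ge0$. In $H_R$ we have $\la_b\ge\la_a\ge0$, and if $b$ is unmarked in $H$ then $\la_a>0$ by Lemma \ref{key}. Therefore
\[
C^\circ(G)=C^-(G)=\bigsqcup_i C^-(F_i)=\bigsqcup_i\ \bigsqcup_{S\subseteq\mu(F_i)}C^\circ(F_i\setminus S).
\]
The open cones $C^\circ(F)$ of the leaves also partition $C^\circ(G)$. If $C^\circ(F)$ meets $C^\circ(F_i\setminus S)$, then $F=F_i\setminus S$ by Theorem \ref{tri}. This proves the first claim.

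Next let $e\in F_i$ and $z\in C^\circ(F_i\setminus e)$. By \eqref{coneattach}, $e$ is marked if and only if $z\in C(F_j)$ for some $j<i$. By Theorem \ref{tri}, $z\in C(F_j)$ is equivalent to $F_i\cap F_j=F_i\setminus e$. There is at most one such $j$, since a face of codimension one in a triangulation lies in at most two maximal simplices.
\end{proof}

\begin{definition}[\cite{M}]
In a tree $T$, a leaf $Z$ is a \textbf{preceding facet} of a full dimensional leaf $F$ if $Z=F\setminus e$ for some $e\in F$ and, at the node where their branches part, $Z$ goes to the middle and $F$ to the right. The \textbf{$h$-polynomial} of $T$ is $h(T,\beta)=\sum_F\beta^{p(F)}$, where $F$ runs over the full dimensional leaves and $p(F)$ counts the preceding facets of $F$.
\end{definition}

Recall that the coefficient of $\beta^k$ in $h(\mathcal C,\beta)$ is the number of simplices attached along exactly $k$ facets in a shelling of $\mathcal C$ \cite[Section 8.3]{Z}.

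\begin{corollary}\label{hpoly}
In $T=R_G^{\Ord}$ the preceding facets of $F_i$ are the members of $P_i$, and
\[
Q_T(\beta;\mathbf x)=\sum_{i=1}^l\ \prod_{e\in F_i\setminus\mu(F_i)}x_e\prod_{e\in\mu(F_i)}(x_e+\beta).
\]
In particular, $Q_T(\beta-1)=\sum_i\beta^{|\mu(F_i)|}=h(\mathcal C,\beta)=h(T,\beta)$.
\end{corollary}

\begin{proof}
The leaf $F_i\setminus S$ has weight $\beta^{|S|}$, so by Theorems \ref{shell} and \ref{leaves} only the first claim needs proof. Suppose $Z=F_i\setminus e$ is a leaf, as it is when $e$ is marked, and take $z\in C^\circ(Z)$. Let the branches to $Z$ and $F_i$ part at $H$. Then $z$ lies in the open cone of the child towards $Z$ and in the closed cone of the child towards $F_i$. This forces $Z$ to go to the middle, so $\la_a=\la_b$ at $z$. If $e$ is marked, then $z\in C^-(F_i)$, and $F_i$ goes right by \eqref{minus}. Otherwise $z\in C^+(F_i)$, and $F_i$ goes left by \eqref{plus}.
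\end{proof}

\section{The multiparameter refinement}\label{sec:refine}

In \cite{M} the $h$-polynomial is refined to $h(T,\bb)$ by replacing $\beta^{p(F)}$ with the product of the weights of the preceding facets of $F$. Theorem 10 there asserts that $Q_T(\bb-\one)=h(T,\bb)$ for $T=R_G^{\Ord}$, and concludes that the left side has nonnegative coefficients. This identity is false in general.

\begin{example}\label{path}
Let $G$ have the edges $a=(1,2)$, $b=(2,3)$, $c=(3,4)$, and let $A=R_G^{\Ord}$. No ties occur. With marked edges underlined, the full dimensional leaves are
\begin{gather*}
F_1=\{a,ab,abc\},\qquad F_2=\{a,abc,\underline{c}\},\qquad F_3=\{ab,abc,\underline{b}\},\\
F_4=\{abc,b,\underline{bc}\},\qquad F_5=\{abc,\underline{bc},\underline{c}\}.
\end{gather*}
The leaves $\{a,abc\}$, $\{ab,abc\}$, $\{abc,b\}$, $\{abc,c\}$ have weight $\beta_1$, the leaf $\{abc,bc\}$ has weight $\beta_2$, and $\{abc\}$ has weight $\beta_1^2$. So
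\[
Q_A(\bb-\one)=1+2\beta_1+\beta_2+\beta_1^2,\qquad\text{whereas}\qquad h(A,\bb)=1+3\beta_1+\beta_1\beta_2.
\]
\end{example}

The nonnegativity is nevertheless true. We prove it with a multiparameter analogue of Stanley's local $h$-polynomial \cite{S}. The recursion is modeled on the behavior of that polynomial under edge subdivisions; compare \cite[Proposition 6.1]{A}.

\begin{theorem}\label{multi}
For $T=R_G^{\Ord}$, the polynomial $Q_T(\bb-\one)$ has nonnegative integer coefficients.
\end{theorem}

\begin{proof}
For any graph $H$, let $q(H)$ be the reduced form at $\bb-\one$ of the tree grown from $H$ by reducing first pairs. Define $\ell$ by $q(H)=\sum_{K\subseteq H}\ell(K)$. It suffices to show that every $\ell(H)$ has nonnegative integer coefficients. If $H$ is alternating, then $\ell(H)$ is $1$ for $H=\emptyset$ and $0$ otherwise.

If not, let the first pair $(a,b)$ of $H$ meet at $v$, let $a$ start at $i$, and put $c=a+b$ and $J=H\setminus\{a,b\}$. For every $K\subseteq J$ the first pair of $K\cup\{a,b\}$ is again $(a,b)$, so
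\[
q(K\cup\{a,b\})=q(K\cup\{a,c\})+q(K\cup\{b,c\})+(\beta_i-1)\,q(K\cup\{c\}).
\]
Multiply by $(-1)^{|J\setminus K|}$ and sum over $K$. This replaces each $q(K\cup S)$ by $\sum_{S'\subseteq S}\ell(J\cup S')$, and after cancellation we obtain
\[
\ell(H)=\ell(H_L)+\ell(H_R)+(1+\beta_i)\,\ell(H_M)+\beta_i\,\ell(J).
\]
The four graphs on the right are alternating at all vertices below $v$ and have smaller degree at $v$ than $H$ has. So the recursion terminates, and the claim follows.
\end{proof}

\section{Partial reduction trees and Kirillov's conjecture}\label{sec:kirillov}

A \textbf{partial reduction tree} may use any pairs and may stop before its leaves are alternating. Following \cite{M}, it is \textbf{strongly embeddable} if at each non-leaf node $H$ there is an injection $\varphi_H$ from the full dimensional leaves $K$ of the subtree at $H_M$ to the full dimensional leaves $F$ of the subtree at $H_R$ such that:
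\begin{enumerate}
\item $K\subset F$ if and only if $F=\varphi_H(K)$;
\item if $\varphi_H(K)=K\cup\{e\}$, then adding $e$ is a bijection from the preceding facets of $K$ to those of $\varphi_H(K)$.
\end{enumerate}
Here full dimensionality and preceding facets are taken within the two subtrees. The tree is \textbf{extra strongly embeddable} if, in addition, $e$ never runs from $1$ to $n$.

Let $Q_T(\bb,t)$ be the reduced form with $x_{1n}=t$ and all other $x_{ij}=1$, and let $m(F)$ count the edges of $F$ from $1$ to $n$. Kirillov \cite[Conjecture 7(A)]{K} predicted that $Q_T(\beta-1,t)$ has nonnegative coefficients when $G$ is complete. M\'esz\'aros showed that this fails for some trees and holds under the hypothesis below. Her argument for this step is already short, and we include it only for completeness.

\begin{proposition}[{one-parameter case of \cite[Theorems 13, 15 and 16]{M}}]\label{partial}
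If a partial reduction tree $T$ is extra strongly embeddable, then
\[
Q_T(\beta-1,t)=\sum_{F\text{ full dimensional}}t^{m(F)}\beta^{p(F)}\in\Z_{\ge0}[\beta,t].
\]
If $T$ is only strongly embeddable, the same holds at $t=1$.
\end{proposition}

\begin{proof}
Let $h_H$ be the sum for the subtree at $H$. On passing from the children to $H$, each leaf in the image of $\varphi_H$ gains one preceding facet by (1), and no other full dimensional leaf gains any. By (2), these leaves contribute exactly $h_{H_M}$ to $h_{H_R}$. Thus $h_H=h_{H_L}+h_{H_R}+(\beta-1)h_{H_M}$. The shifted reduced form satisfies the same recursion and has the same values at the leaves.
\end{proof}

The maps $\varphi_H$ need not respect the weights of preceding facets. For this reason neither the identity nor the nonnegativity extends to independent parameters.

\begin{example}\label{negative}
Keep the notation of Example \ref{path}. Let $B$ be the tree that reduces $(b,c)$ at the root and $(a,bc)$ at its left child; its other reductions are forced. The trees $A$ and $B$ have the same leaves and the same preceding facets, but
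\[
Q_B(\bb-\one)=1+2\beta_1+\beta_2+\beta_1\beta_2.
\]
Both are extra strongly embeddable. At the root of $A$ take $\{ab,abc\}\mapsto F_3$ and $\{abc,c\}\mapsto F_5$. At the root of $B$ take $\{a,abc\}\mapsto F_2$ and $\{abc,bc\}\mapsto F_5$. Each tree has just one other node with a non-leaf child, and there we take $\{abc,b\}\mapsto F_4$. So $A$ also contradicts the multiparameter identities in \cite[Theorems 13 and 15]{M}.

Now add the edges $(5,6)$ and $(6,7)$ to $G$ and reduce them first. Continue as in $A$ below the left and right children, and as in $B$ below the middle child. The resulting tree $T$ is extra strongly embeddable, with $\varphi_G$ adding the edge $(6,7)$. However,
\[
Q_T(\bb-\one,t)=2\,Q_A(\bb-\one)+(\beta_5-1)\,Q_B(\bb-\one)
\]
contains the term $-\beta_1\beta_2$, contrary to the multiparameter assertion of \cite[Theorem 16]{M}.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{tri}]
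Consider nonnegative weights on paths whose support is a graph. A \emph{transfer} on $(a,b)$ subtracts the smaller of the weights of $a$ and $b$ from both and adds it to the weight of $a+b$. The \emph{greedy procedure} transfers on the first pair of the support, repeatedly, until the support is alternating.

Let $F$ be a leaf and $z\in C(F)$. Then $z\in C(H)$ for each node $H$ on the branch from $G$ to $F$. By \eqref{id}, passing from $H$ to the next node changes $\la^H(z)$ by the transfer on the first pair $(a,b)$ of $H$. If $a$ or $b$ has weight zero, this does nothing. Otherwise the support is a subset of $H$ containing $a$ and $b$, so $(a,b)$ is its first pair too, and the transfer is a step of the greedy procedure. The support of $\la^F(z)$ is alternating. Thus $\la^F(z)$ is the output of the greedy procedure started at $\la^G(z)$, and it does not depend on $F$.

It follows that $C(F)\cap C(F')=C(F\cap F')$ for any two leaves. By Lemma \ref{lift}, $\Fl{F}\cap\Fl{F'}=\Fl{F\cap F'}$ is a face of both simplices. The simplices $\Fl{F_i}$ have equal dimension, and they cover $\Fl{G}$ because the cones $C(F_i)$ cover $C(G)$. Finally, for any leaf $F$, a point of $C^\circ(F)$ lies in some $C(F_i)$. Then $F\subseteq F_i$, so $\Fl{F}$ is a face of $\Fl{F_i}$.
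\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
C.~A. Athanasiadis.
\newblock Flag subdivisions and $\gamma$-vectors.
\newblock {\em Pacific J. Math.}, 259:257--278, 2012. arXiv:1106.4520.

\bibitem{BBB}
M.~von Bell, B.~Braun, K.~Bruegge, D.~Hanely, Z.~Peterson, K.~Serhiyenko, and M.~Yip.
\newblock Triangulations of flow polytopes, ample framings, and gentle algebras.
\newblock arXiv:2203.01896, 2022.

\bibitem{DKK}
V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy.
\newblock Coherent fans in the space of flows in framed graphs.
\newblock {\em DMTCS Proc., FPSAC 2012, Nagoya}, 2012.

\bibitem{FCB}
S.~A. Fernandez de Soto Guerrero, C.~Ceballos, and M.~von Bell.
\newblock Framingtopes.
\newblock arXiv:2609.20656, 2026.

\bibitem{GHY}
R.~S. Gonz\'alez D'Le\'on, C.~R.~H. Hanusa, and M.~Yip.
\newblock Permutation flows I: Triangulations of flow polytopes (research announcement).
\newblock arXiv:2512.04078, 2025.

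\bibitem{KT}
T.~K\'alm\'an and L.~T\'othm\'er\'esz.
\newblock Root polytopes and Jaeger-type dissections for directed graphs.
\newblock arXiv:2105.00960, 2021.

\bibitem{K}
A.~N. Kirillov.
\newblock On some combinatorial and algebraic properties of Dunkl elements.
\newblock RIMS preprint, 2012.

\bibitem{KV}
M.~K\"oppe and S.~Verdoolaege.
\newblock Computing parametric rational generating functions with a primal Barvinok algorithm.
\newblock {\em Electron. J. Combin.}, 15:R16, 2008.

\bibitem{Mroot}
K.~M\'esz\'aros.
\newblock Root polytopes, triangulations, and the subdivision algebra, I.
\newblock {\em Trans. Amer. Math. Soc.}, 363(8):4359--4382, 2011.

\bibitem{M}
K.~M\'esz\'aros.
\newblock $h$-polynomials of reduction trees.
\newblock arXiv:1407.2684, version dated September 5, 2014.

\bibitem{M1}
K.~M\'esz\'aros.
\newblock $h$-polynomials via reduced forms.
\newblock {\em Electron. J. Combin.}, 22(4):P4.18, 2015.

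\bibitem{MM}
K.~M\'esz\'aros and A.~H. Morales.
\newblock Flow polytopes of signed graphs and the Kostant partition function.
\newblock {\em Int. Math. Res. Not.}, 2015. arXiv:1208.0140.

\bibitem{S}
R.~P. Stanley.
\newblock Subdivisions and local $h$-vectors.
\newblock {\em J. Amer. Math. Soc.}, 5:805--851, 1992.

\bibitem{Z}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}.
\newblock Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
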